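\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mcg}{\mathrm{Mod}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\UE}{\mathcal{UE}}
\newcommand{\Cob}{\mathcal{COB}}
\newcommand{\CG}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}
\title[Paths of cobounded foliations by twisting]{Path-connectivity of
uniquely ergodic and cobounded foliations via commuting Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Chaika and Hensel that the
  uniquely ergodic foliations and the cobounded foliations form
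  path-connected, locally path-connected sets which no finite set
  disconnects. The proof works for every surface of genus $g$ with $p$
  punctures such that $3g-3+p\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a connected oriented surface of genus $g$ with $p$
punctures, and let $\xi=3g-3+p$ be its complexity. The Teichm\"uller
rays issuing from a point of Teichm\"uller space are parametrised by
the sphere $\PMF$ of projective measured foliations, and the long-term
behaviour of a ray reflects the dynamics of its foliation.

This article concerns two subsets of that sphere. A foliation is
\emph{filling} if it has positive intersection number with every
essential simple closed curve. The set $\UE$ of \emph{uniquely ergodic}
foliations consists of the filling foliations whose transverse measure
is unique up to scale. The set $\Cob$ of \emph{cobounded} foliations
consists of the vertical foliations of Teichm\"uller rays with
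precompact image in moduli space. Masur's criterion \cite{Masur} gives
\[ \Cob\subset\UE\subset\PMF. \]

The filling foliations, taken without their measures, form the Gromov
boundary of the curve graph. Leininger and Schleimer \cite{LS} proved
that this boundary is connected for most surfaces. For all $\xi\geq 2$,
Gabai \cite{Gabai} proved that it is path-connected and locally
path-connected, and Wright \cite{Wright} that it is linearly connected.
These theorems say nothing about the measures carried by the foliations
along a path. Chaika and Hensel \cite{CH} proved the following for
$\UE$ and $\Cob$, assuming that either $g\geq 5$, or $g\geq2$ and
$p\geq1$.

\begin{thm}\label{thm:main}
  Suppose that $\xi\geq 2$, and let $\XX$ be any set with
  $\Cob\subset\XX\subset\UE$. Then $\XX$ is path-connected and locally
  path-connected, and $\XX\setminus E$ is path-connected for every
  finite set $E$.
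\end{thm}

Their proof builds paths on punctured surfaces by pushing badly
approximable points on torus covers, transports them to closed surfaces
through chains of branched covers, and contracts them along train track
splitting sequences. The proof given here uses none of these
constructions and treats all surfaces at once. The cases outside their
range, among them the closed surfaces of genus $2$, $3$ and $4$, appear
to be new. The bound on $\xi$ is sharp, since for $\xi=1$ both sets are
totally disconnected. As in \cite{CH}, the paths we construct are
cobounded away from their endpoints.

\subsection*{Proof Strategy and Structure of this Article}
Let $\Gamma$ be a locally finite graph modelling the mapping class
group, with an equivariant map to the curve graph $\CG$. Define the
height of a point of $\Gamma$ as the integer part of the distance from
its image to a base curve. We construct one continuous map
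$f:\Gamma\to\Gamma$ such that
\begin{enumerate}
\item $f$ moves points a bounded distance in $\Gamma$, and
\item $f$ raises the height of every point by at least $1$.
\end{enumerate}
Each orbit of $f$ then takes bounded steps in the mapping class group
and makes linear progress in $\CG$, which forces it to converge to a
cobounded foliation. The limit depends continuously on the initial
point, so every path in $\Gamma$ yields a path in $\Cob$.

The map $f$ comes from Dehn twists. If a curve has distance at least
$3$ from $\alpha$ and twists many times about $\alpha$, then it is
higher than $\alpha$. This tells us how to push a vertex upwards. Twists
about disjoint curves commute, and so the pushes at the two ends of an
edge fit together. The only topological input is that $\partial\CG$ is
connected, and we include a proof of this.

Section~\ref{sec:prelim} collects the standard results we use and
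proves a criterion for coboundedness. Section~\ref{sec:connected} shows
that $\partial\CG$ is connected; a reader who accepts this from
\cite{LS} or \cite{Gabai} can skip it. Section~\ref{sec:twist}
constructs $f$, and Section~\ref{sec:main} deduces
Theorem~\ref{thm:main}.

\smallskip Several of the ideas are borrowed. The closest argument is
that of Wright \cite{Wright}, who uses the bounded geodesic image
theorem to push paths in $\CG$ away from a base point, and iterates in
the manner of Bestvina and Mess \cite{BM}. His pushes are required to be
bounded only in $\CG$. What is new here is a push that is bounded in the
mapping class group (Proposition~\ref{prop:push}). Moving a path by
elements which commute with its edges is a familiar device from the
study of Bieri--Neumann--Strebel invariants, see e.g.\ \cite{MV}. The
coboundedness criterion is essentially due to Hamenst\"adt
\cite{Ham-ext} and Kent--Leininger \cite{KL}. Chaika and Hensel apply it
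to iteratively refined paths in their sequel \cite{CH2}, which takes
the theorem of \cite{CH} as input. Section~\ref{sec:connected} is a
shortened form of Gabai's escape ray argument \cite{Gabai}.

\subsection*{Further Questions}
The construction uses only pairs of commuting twists. Larger
multicurves might allow one to push discs as well as paths.
\begin{ques}
  For large $\xi$, is there a map with properties (1) and (2) on a
  simply connected model of the mapping class group?
\end{ques}
This would be a step towards the question from \cite{CH} of whether
$\UE$ and $\Cob$ are simply connected.

\section{Foliations and the Curve Graph}\label{sec:prelim}
From now on $\xi\geq2$. A \emph{curve} is an isotopy class of essential,
non-peripheral simple closed curves, $\Mcg$ is the orientation
preserving mapping class group, and $\MF$ is the space of measured
foliations, including $0$. We identify measured foliations with measured
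laminations; the \emph{support} of a foliation is that of the
lamination. Curves are dense in $\PMF$, and the intersection number
$i$ is continuous. If $F$ is filling, $H\neq0$ and $i(F,H)=0$, then $H$
has the same support as $F$, and so is filling. The Dehn twist $T_\alpha$
about a curve $\alpha$ satisfies
\begin{equation}\label{eq:twist}
  \bigl|\, i(T_\alpha^nF,\gamma)-|n|\,i(F,\alpha)\,i(\alpha,\gamma)\bigr|
  \leq i(F,\gamma)
\end{equation}
for all $F\in\MF$ and all curves $\gamma$, by
\cite[Proposition~3.4]{FM} and continuity.

\subsection{The boundary}
The \emph{curve graph} $\CG$ has the curves as vertices, with an edge of
length $1$ between any two distinct disjoint curves. It is connected and
Gromov hyperbolic \cite{MM1}. Fix a base curve $a$, and for points
$x,y\in\CG$ put
\[ |x|=d(a,x),\qquad (x\cdot y)=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr). \]
If $z$ is within distance $1$ of a geodesic from $x$ to $y$, the
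triangle inequality gives
\begin{equation}\label{eq:geodesic}
  |z|\geq (x\cdot z)\geq (x\cdot y)-1 .
\end{equation}

For some $\epsilon>0$ there is a symmetric function $\rho$ on pairs of
points of $\CG\cup\partial\CG$ which satisfies the triangle inequality
and agrees with $e^{-\epsilon(x\cdot y)}$ up to a bounded factor
\cite[Section~5]{Vai}. It restricts to a metric on $\partial\CG$, and
$x_n\to\lambda\in\partial\CG$ means that $\rho(x_n,\lambda)\to0$. A
sequence in $\CG$ with $\sum_n\rho(x_n,x_{n+1})<\infty$ has
$(x_m\cdot x_n)\to\infty$, and so converges to a point of $\partial\CG$.

\begin{thm}[{Klarreich \cite[Theorems~1.2--1.4]{Kla}; see also
    \cite{Ham-bdry}}]\label{thm:kla}
  There is an equivariant bijection between supports of filling
  foliations $F$ and points $[F]\in\partial\CG$. A sequence of curves
  converges to $[F]$ if and only if all of its accumulation points in
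  $\PMF$ have the same support as $F$.
\end{thm}

In particular, a filling foliation can be approximated by curves in
$\PMF$ and in $\CG\cup\partial\CG$ simultaneously. Hence the same
convergence criterion holds for sequences of filling foliations. It
follows that $F\mapsto[F]$ is continuous and restricts to a topological
embedding of $\UE$. We therefore regard $\UE$ and $\Cob$ also as
subspaces of $\partial\CG$.

\subsection{Subsurface projections}
A \emph{side} of a curve $\alpha$ is a component of the complement of an
annulus about $\alpha$ which is not a three-holed sphere (punctures
count as holes). As $\xi\geq2$, every curve has one or two sides. A curve
$\beta$ \emph{crosses} $\alpha$ if $i(\alpha,\beta)>0$. It \emph{cuts}
the annulus about $\alpha$ if it crosses $\alpha$, and it \emph{cuts} a
side $Y$ of $\alpha$ if it crosses $\alpha$ or is a non-peripheral curve
in $Y$. Thus every $\beta\neq\alpha$ cuts a side of $\alpha$.

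Let $Y$ be a side or an annulus. Curves $\beta,\gamma$ which cut $Y$
have projections to the curve graph $\CG(Y)$, and $d_Y(\beta,\gamma)$ is
the diameter of the union of these projections
\cite[Section~2]{MM2}. It satisfies the triangle inequality. For the
annulus about $\alpha$ we write $d_\alpha$. This function is invariant
under the stabiliser of $\alpha$, and
$d_\alpha(\beta,T_\alpha^n\beta)\to\infty$ as $n\to\infty$.

\begin{thm}[{Bounded geodesic image \cite[Theorem~3.1]{MM2}}]
  \label{thm:bgi}
  There is a constant $M$ such that, if $d_Y(\beta,\gamma)>M$, then
  every geodesic from $\beta$ to $\gamma$ in $\CG$ has a vertex which
  does not cut $Y$.
\end{thm}

If $\beta$ cuts a side $Y$ of $\alpha$, let $\beta_Y$ be a curve in its
projection. It is either $\beta$ itself, or a boundary component of a
regular neighbourhood of the union of $\partial Y$ with an arc of
$\beta\cap Y$. It runs at most twice along each of $\alpha$ and $\beta$,
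so
\begin{equation}\label{eq:proj}
  i(\beta_Y,F)\leq 2\,i(\alpha,F)+2\,i(\beta,F)
\end{equation}
for every curve $F$, and by continuity for every $F\in\MF$.

\subsection{From quasigeodesics to cobounded foliations}
Two foliations $F,F'$ \emph{jointly fill} if $i(F,H)+i(F',H)>0$ for all
$H\neq0$. Taking vertical and horizontal foliations is a homeomorphism
from the bundle of nonzero quadratic differentials over Teichm\"uller
space onto the set of jointly filling pairs (\cite{GM}; see also
\cite[Section~2]{LM}). The next lemma is known
\cite{Ham-ext,KL}. We prove it by a compactness argument of the kind
used in \cite{Mosher}.

\begin{lem}\label{lem:cob}
  Let $\varphi_0,\varphi_1,\ldots\in\Mcg$. Suppose that the elements
  $\varphi_n^{-1}\varphi_{n+1}$ lie in a finite set, and that
  $n\mapsto\varphi_na$ is a (parametrised) quasigeodesic in $\CG$. Then
  its limit lies in $\Cob$.
\end{lem}
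\begin{proof}
  We may assume that $\varphi_0=1$. Let $[F]$ be the limit. As $F$ is
  filling, $F$ and $a$ jointly fill. Let $\ell$ be the Teichm\"uller
  geodesic with vertical foliation $F$ and horizontal foliation $a$,
  and fix a point $X$ of Teichm\"uller space.

  We claim that the distance from $\varphi_nX$ to $\ell$ is bounded.
  Otherwise it tends to infinity as $n$ runs through some subsequence.
  After passing to a further subsequence, $\varphi_n^{-1}\varphi_{n+k}$
  is eventually equal to some $\psi_k$ for each $k\in\ZZ$, and
  \[ \varphi_n^{-1}a\to F_-,\qquad \varphi_n^{-1}F\to F_+
     \qquad\text{in }\PMF. \]
  The quasigeodesics $k\mapsto\varphi_n^{-1}\varphi_{n+k}a$, $k\geq-n$,
  run from $\varphi_n^{-1}a$ to $[\varphi_n^{-1}F]$ and have uniform
  constants. They agree with the bi-infinite quasigeodesic
  $k\mapsto\psi_ka$ on intervals exhausting $\ZZ$. By hyperbolicity,
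  their endpoints converge to its two distinct endpoints. By
  Theorem~\ref{thm:kla}, the foliations $F_-$ and $F_+$ are filling and
  have different supports, so they jointly fill. By the homeomorphism
  above, the geodesics $\varphi_n^{-1}\ell$ then all meet one compact
  set. This contradicts the choice of the subsequence.

  So there are times $t_n$ with $\ell(t_n)$ boundedly close to
  $\varphi_nX$. The gaps $|t_{n+1}-t_n|$ are bounded, and
  $|t_n|\to\infty$ because $\Mcg$ acts properly. The length of $a$ on
  $\ell(t)$ tends to $0$ as $t\to-\infty$, while the points $\ell(t_n)$
  project to a compact subset of moduli space. Hence $t_n\to+\infty$.
  Therefore the ray $\ell([0,\infty))$ stays boundedly close to the
  orbit of $X$, and $F$ is cobounded.
\end{proof}

\section{Connectivity of the boundary}\label{sec:connected}
In this section we prove the following known fact.

\begin{prop}[\cite{LS,Gabai}]\label{prop:connected}
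  The space $\partial\CG$ is connected.
\end{prop}

For a curve $\alpha$ let $Z_\alpha=\{F\in\MF: i(F,\alpha)=0\}$. The
Dehn--Thurston coordinates of a pants decomposition
$\alpha_1,\ldots,\alpha_\xi$ give a homeomorphism
\[ (z_1,\ldots,z_\xi):\MF\to\CC^\xi \qquad\text{with}\qquad
   Z_{\alpha_j}=\{z_j\in[0,\infty)\}. \]
On $Z_{\alpha_j}$, varying $z_j$ alone changes only the weight of the
closed leaf $\alpha_j$ (see \cite[Theorem~3.1.1]{PH} and
\cite[Section~2]{Gabai}). Thus $Z_\alpha$ is a half-hyperplane, and the
idea is to walk around its edge. By Baire's theorem, filling foliations
are dense in $\MF$. Put
\[ W=\bigcup_{\alpha\neq\beta}Z_\alpha\cap Z_\beta. \]

\begin{lem}\label{lem:codim}
  If $O\subset\MF$ is open and connected, then $O\setminus W$ is
  connected.
\end{lem}
\begin{proof}
  If $\beta$ cuts the side $Y$ of $\alpha$, then
  $Z_\alpha\cap Z_\beta\subset Z_\alpha\cap Z_{\beta_Y}$
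  by~\eqref{eq:proj}. So only disjoint pairs are needed in the
  definition of $W$. For such a pair, the coordinates show that
  $Z_\alpha\cap Z_\beta$ is closed and has dimension $2\xi-2$. A
  countable union of such sets has topological dimension at most
  $2\xi-2$, and a set of that dimension cannot disconnect a connected
  $2\xi$--manifold \cite[Theorem~III~2, and Corollary~1 of
  Theorem~IV~4]{HW}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
  Suppose that $\partial\CG$ is the disjoint union of nonempty open sets
  $U_1,U_2$. Let $A_j$ be the closure in $\MF$ of the set of filling $F$
  with $[F]\in U_j$, so that $A_1\cup A_2=\MF$. Call the nonzero
  elements of $A_1\cap A_2$ \emph{mixed}. As $F\mapsto[F]$ is continuous,
  no mixed foliation is filling. Call a curve $\alpha$ \emph{bad} if
  $Z_\alpha\setminus W$ contains a mixed foliation.

  If a connected open set contains filling foliations from both $A_1$
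  and $A_2$, then by Lemma~\ref{lem:codim} it contains a mixed foliation
  outside $W$. Applied to $\MF$, this shows that there is a bad curve.

  \smallskip\noindent
  \textit{Step 1: For every bad curve $\alpha$ there is a bad curve
    $\beta\neq\alpha$ such that}
  \begin{itemize}
  \item[$(\ast)$] \textit{if $\beta$ cuts a side $Y$ of $\alpha$, then
    every geodesic from $a$ to $\beta$ has a vertex which does not cut
    $Y$.}
  \end{itemize}
  Let $F\in Z_\alpha\setminus W$ be mixed. It intersects every curve
  other than $\alpha$, so its restriction $F_Y$ to any side $Y$ of
  $\alpha$ is a filling foliation of $Y$. In coordinates with
  $\alpha_1=\alpha$, write $F=(t,w)\in[0,\infty)\times\CC^{\xi-1}$. Every
  point of the segment $I=[0,t]\times\{w\}$ restricts to $F_Y$ on $Y$.

  Let $O_n$ be the open $1/n$--neighbourhood of $I$. Then
  $O_n\setminus Z_\alpha$ is the union of the three convex subsets of
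  $O_n$ on which $\operatorname{Im}z_1>0$, $\operatorname{Im}z_1<0$ and
  $\operatorname{Re}z_1<0$, respectively. The third meets the other two,
  so $O_n\setminus Z_\alpha$ is connected. As $F$ is mixed, this set
  contains filling foliations from both $A_1$ and $A_2$. It therefore
  contains a mixed foliation $F_n\notin W$, and $F_n\in Z_{\beta_n}$ for
  some bad curve $\beta_n\neq\alpha$. Pass to a subsequence for which
  $F_n\to F_\infty\in I$ and all $\beta_n$ cut the same sides of
  $\alpha$.

  Let $Y$ be one of these sides. By~\eqref{eq:proj},
  \[ i\bigl((\beta_n)_Y,F_n\bigr)\leq 2\,i(\alpha,F_n)\to0. \]
  Suppose that $c_n(\beta_n)_Y\to H\neq0$ along a subsequence. The
  scalars $c_n$ are bounded, since curves do not accumulate at $0\in\MF$.
  So $i(H,F_Y)=i(H,F_\infty)=0$, and $H$ is a filling foliation of $Y$.
  By Theorem~\ref{thm:kla} for $Y$ (which is classical if $\CG(Y)$ is the
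  Farey graph), the curves $(\beta_n)_Y$ leave every bounded subset of
  $\CG(Y)$. Hence either $a$ does not cut $Y$, or $d_Y(a,\beta_n)>M$ for
  all large $n$. By Theorem~\ref{thm:bgi}, $\beta=\beta_n$ satisfies
  $(\ast)$ for large $n$.

  \smallskip\noindent
  \textit{Step 2: A sequence of bad curves $\gamma_0,\gamma_1,\ldots$
    obtained by iterating Step~1 converges to a point of $\partial\CG$.}

  The curve $\gamma_{n+1}$ cuts at least one side of $\gamma_n$. Any
  vertex $\delta$ supplied by $(\ast)$ satisfies
  $\delta\neq\gamma_{n+1}$ and $d(\delta,\gamma_n)\leq1$. As $\delta$
  lies on a geodesic from $a$ to $\gamma_{n+1}$, we get
  \begin{equation}\label{eq:monotone}
    |\gamma_{n+1}|\geq|\delta|+1\geq|\gamma_n|
    \qquad\text{and}\qquad
    (\gamma_n\cdot\gamma_{n+1})\geq|\gamma_n|-1.
  \end{equation}

  Suppose that $|\gamma_n|=|\gamma_{n+1}|=r$, so that $r\geq1$. Let
  $\eta$ be any neighbour of $\gamma_{n+1}$ with $|\eta|=r-1$, and apply
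  $(\ast)$ to a geodesic through $\eta$. By~\eqref{eq:monotone}, the only
  possibility for $\delta$ is $\eta$. So $\eta$ is also a neighbour of
  $\gamma_n$, and the side $Y_n$ of $\gamma_n$ containing $\eta$ is not
  cut by $\gamma_{n+1}$. Both $Y_n$ and $\gamma_n$ therefore lie in the
  side $Y_{n+1}$ of $\gamma_{n+1}$ containing $\eta$. In particular,
  $Y_n$ has smaller complexity than $Y_{n+1}$.

  If we had $|\gamma_n|=|\gamma_{n+\xi}|$, we could choose $\eta$ for
  $\gamma_{n+\xi}$ and apply this argument $\xi$ times, going backwards
  with the same $\eta$. That would give $\xi+1$ sides of distinct
  complexities, which is impossible. Hence
  $|\gamma_n|\geq\lfloor n/\xi\rfloor$. By~\eqref{eq:monotone}, the sum
  $\sum_n\rho(\gamma_n,\gamma_{n+1})$ is finite, which proves Step~2.

  \smallskip To finish, choose mixed foliations $G_n\in Z_{\gamma_n}$,
  and pass to a subsequence for which $G_n\to G$ and $\gamma_n\to H$ in
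  $\PMF$. Then $H$ is filling by Step~2 and Theorem~\ref{thm:kla}. Since
  $i(G,H)=0$, so is $G$. But $A_1\cap A_2$ is closed and invariant under
  scaling, so $G$ is mixed. This is a contradiction.
\end{proof}

\section{Paths by twisting}\label{sec:twist}
We now construct the map $f$ from the introduction.

\subsection{A locally finite model}
We use a variant of the Cayley graph in which no edge is collapsed by
the map to $\CG$.

\begin{lem}\label{lem:model}
  There is a connected, locally finite graph $\Gamma$ with an action of
  $\Mcg$, and an equivariant surjection $\pi:\Gamma\to\CG$ sending
  vertices to vertices and edges isometrically onto edges, such that
  \begin{enumerate}[i)]
  \item the action on vertices is free and has finitely many orbits;
  \item any two vertices $u,v$ are joined by a path whose image lies
    within distance $1$ of a geodesic from $\pi u$ to $\pi v$.
  \end{enumerate}
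\end{lem}
\begin{proof}
  The graph $\CG$ has finitely many orbits of vertices and of edges, and
  stabilisers of curves are finitely generated \cite{FM}. Let $R\ni a$
  be a set of representatives for the orbits of curves. Take
  $\Mcg\times R$ as the vertex set, and put
  $\pi(\varphi,\alpha)=\varphi\alpha$. Insert one edge above one
  representative of each orbit of edges of $\CG$. For each
  $\alpha\in R$, choose a vertex above a neighbour of $\alpha$, and join
  it to $(1,\alpha)$ and to $(s,\alpha)$ for every $s$ in a finite
  generating set of the stabiliser of $\alpha$. Finally, add all
  translates of these finitely many edges.

  The resulting graph satisfies i) and is locally finite. Every edge of
  $\CG$ lifts to it, and any two vertices above the same curve are joined
  by a path whose image stays within distance $1$ of that curve. Lifting
  a geodesic one edge at a time gives ii).
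\end{proof}

\begin{lem}\label{lem:outer}
  For every curve $\alpha$, the subgraph of $\Gamma$ spanned by the
  vertices $u$ with $d(\alpha,\pi u)\geq3$ has a unique component
  $\Omega_\alpha$ with the following property: if $u_n$ are vertices and
  $\pi u_n$ converges to a point of $\partial\CG$, then
  $u_n\in\Omega_\alpha$ for all large $n$.
\end{lem}
\begin{proof}
  Let $\lambda\in\partial\CG$. If $\pi u$ and $\pi v$ lie in a small
  enough $\rho$--ball about $\lambda$, then
  $(\pi u\cdot\pi v)\geq|\alpha|+4$. By~\eqref{eq:geodesic}, the path from
  Lemma~\ref{lem:model}~ii) then lies in the subgraph. So all vertices
  above this ball lie in one component. This component is a locally
  constant function of $\lambda$, hence constant by
  Proposition~\ref{prop:connected}.
\end{proof}

It follows from the defining property that
$\varphi\Omega_\alpha=\Omega_{\varphi\alpha}$ for all $\varphi\in\Mcg$,
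and that any two of the graphs $\Omega_\alpha$ intersect.

\subsection{Pushing upwards}
The next proposition is the heart of the proof.

\begin{prop}\label{prop:push}
  There is a number $L$, and for each vertex $v$ of $\Gamma$ a nonempty
  connected subgraph $Q_v\subset\Gamma$, such that
  \begin{enumerate}[i)]
  \item $d_\Gamma(v,x)\leq L$ for all $x\in Q_v$;
  \item $|\pi x|\geq|\pi v|+1$ for all $x\in Q_v$;
  \item $Q_v\cap Q_w\neq\emptyset$ whenever $v$ and $w$ are adjacent.
  \end{enumerate}
\end{prop}
\begin{proof}
  Write $T_v=T_{\pi v}$ and $\Omega_v=\Omega_{\pi v}$, and write $w\sim v$
  for adjacency. If $w\sim v$, then $\pi v$ and $\pi w$ are distinct and
  disjoint. So $T_v$ and $T_w$ commute, and both preserve $\Omega_v$.

  For each ordered pair $v\sim w$ choose a vertex
  $x_{vw}\in\Omega_v\cap\Omega_w$. For each $v$ choose a finite connected
  subgraph $K_v\subset\Omega_v$ containing $x_{vw}$, $x_{wv}$ and
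  $T_wx_{vw}$ for all $w\sim v$. Since the action on vertices is free, we
  can make these choices equivariantly. For $w\sim v$ we then have
  \begin{equation}\label{eq:overlap}
    K_v\cap K_w\neq\emptyset
    \qquad\text{and}\qquad
    K_v\cap T_wK_v\neq\emptyset .
  \end{equation}

  \smallskip\noindent\textit{Choosing the power.} Fix $v$, and put
  \[ \alpha=\pi v,\qquad
     B_v=\bigcup_{w\sim v}\ \bigcup_{j\geq0}T_w^jK_v\subset\Omega_v. \]
  All curves in $\pi B_v$ cross $\alpha$. For each $w\sim v$ there is a
  curve $\gamma$ which crosses $\alpha$ and is disjoint from $\pi w$. As
  $T_w$ fixes $\alpha$ and $\gamma$, we have
  $d_\alpha(\gamma,T_w^j\beta)=d_\alpha(\gamma,\beta)$ for each of the
  finitely many curves $\beta\in\pi K_v$. So the curves in $\pi B_v$ form
  a set of finite $d_\alpha$--diameter. Consequently, for all large $N$,
  \begin{equation}\label{eq:far}
    d_\alpha(\beta,T_v^N\beta')>2M
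    \qquad\text{for all curves }\beta,\beta'\in\pi B_v.
  \end{equation}
  There are finitely many orbits of vertices, so we can fix one $N$ which
  works for all $v$.

  \smallskip\noindent\textit{Gaining height.} We claim that there is an
  element $t_v\in\{1,T_v^N\}$ such that every geodesic from $a$ to a curve
  $\beta\in\pi(t_vB_v)$ has a vertex $\delta$ with
  $d(\delta,\alpha)\leq1$. If $a$ does not cross $\alpha$, take $t_v=1$
  and $\delta=a$. Otherwise, by~\eqref{eq:far}, at most one of the two sets
  $\pi B_v$ and $\pi(T_v^NB_v)$ contains a curve $\beta$ with
  $d_\alpha(a,\beta)\leq M$. Choose a set which does not, and apply
  Theorem~\ref{thm:bgi}. This proves the claim.

  Since $t_vB_v\subset\Omega_v$, each curve $\beta\in\pi(t_vB_v)$ has
  $d(\alpha,\beta)\geq3$, and therefore
  \begin{equation}\label{eq:gain}
    |\beta|=|\delta|+d(\delta,\beta)\geq(|\alpha|-1)+(3-1)=|\alpha|+1.
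  \end{equation}

  \smallskip\noindent\textit{Fitting the pieces together.} Put
  \[ Q_v=t_v\Bigl(\,\bigcup_{w\sim v}\ \bigcup_{j=0}^NT_w^jK_v\Bigr)
     \subset t_vB_v. \]
  This graph is finite, and it is connected by~\eqref{eq:overlap}. Up to
  the action of $\Mcg$ there are only finitely many pairs $(v,Q_v)$, at
  most two for each orbit of vertices. This gives i).
  Inequality~\eqref{eq:gain} gives ii) at vertices, and hence along edges.
  If $w\sim v$, then $t_vt_w=t_wt_v$, and so
  \[ \emptyset\neq t_vt_w(K_v\cap K_w)\subset Q_v\cap Q_w. \qedhere \]
\end{proof}

\subsection{Passing to the limit}
We write $\lesssim$ for inequality up to a factor which depends only on
the choices made so far.

\begin{thm}\label{thm:limit}
  There is a continuous map $\Phi:\Gamma\to\Cob$ with
  $\rho(\pi x,\Phi x)\lesssim e^{-\epsilon|\pi x|}$ for all $x\in\Gamma$.
\end{thm}
\begin{proof}
  Define a continuous map $f:\Gamma\to\Gamma$ by sending each vertex $v$
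  to a vertex of $Q_v$, and each edge $vw$ to a path from $f(v)$ to $f(w)$
  in the connected graph $Q_v\cup Q_w$. Let
  $h(x)=\lfloor|\pi x|\rfloor$. On the interior of an edge, $h$ equals the
  smaller of its values at the two ends. So Proposition~\ref{prop:push}
  gives
  \begin{equation}\label{eq:f}
    d_\Gamma(x,f(x))\leq L+1
    \qquad\text{and}\qquad
    h(f(x))\geq h(x)+1
  \end{equation}
  for all $x\in\Gamma$. Put $x_n=f^n(x)$. By~\eqref{eq:f} we have
  $(\pi x_n\cdot\pi x_{n+1})\geq|\pi x|+n-L-2$. Summing a geometric
  series, we see that $\pi x_n$ converges to a point
  $\Phi x\in\partial\CG$, and that
  \[ \rho(\pi x_n,\Phi x)\lesssim e^{-\epsilon(|\pi x|+n)}. \]
  The case $n=0$ is the estimate in the theorem. For any fixed $n$, every
  $y$ close enough to $x$ has $d(\pi x_n,\pi y_n)\leq1$. Then
  $(\pi x_n\cdot\pi y_n)\geq n-1$, and so
  $\rho(\Phi x,\Phi y)\lesssim e^{-\epsilon n}$. Thus $\Phi$ is
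  continuous.

  Finally, choose $\varphi_n\in\Mcg$ so that the vertices $(\varphi_n,a)$
  are boundedly close to the points $x_n$. By~\eqref{eq:f} and local
  finiteness, the elements $\varphi_n^{-1}\varphi_{n+1}$ lie in a finite
  set. By~\eqref{eq:f} we also have $d(\pi x_m,\pi x_n)\geq|m-n|-1$. So
  $n\mapsto\varphi_na$ is a quasigeodesic with limit $\Phi x$, and
  $\Phi x\in\Cob$ by Lemma~\ref{lem:cob}.
\end{proof}

\section{Local Path Connectivity, and Complements of finite sets}
\label{sec:main}
Global and local path-connectivity both follow from one estimate.

\begin{prop}\label{prop:paths}
  Any two distinct points $\lambda,\mu\in\partial\CG$ are joined by a path
  $c:[0,1]\to\partial\CG$ of diameter $\lesssim\rho(\lambda,\mu)$ such that
  $c(t)\in\Cob$ for $0<t<1$.
\end{prop}
\begin{proof}
  Choose vertices $u_n$ of $\Gamma$, $n\in\ZZ$, with
  $\rho(\lambda,\pi u_n)\leq2\rho(\lambda,\mu)$, such that $\pi u_n$ tends
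  to $\lambda$ as $n\to-\infty$ and to $\mu$ as $n\to+\infty$. Join $u_n$
  to $u_{n+1}$ by a path as in Lemma~\ref{lem:model}~ii). For $z$ on this
  path, \eqref{eq:geodesic} and Theorem~\ref{thm:limit} give
  \[ \rho(\pi u_n,\Phi z)\leq\rho(\pi u_n,\pi z)+\rho(\pi z,\Phi z)
     \lesssim\rho(\pi u_n,\pi u_{n+1}). \]
  The right-hand side is at most $4\rho(\lambda,\mu)$, and tends to $0$ as
  $n\to\pm\infty$. So concatenating these paths and applying $\Phi$ gives
  a map $\RR\to\Cob$ whose image has diameter $\lesssim\rho(\lambda,\mu)$,
  and which tends to $\lambda$ and $\mu$ at its two ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Recall that $\rho$ induces the topology of $\XX\subset\UE$. By
  Proposition~\ref{prop:paths}, any two points of $\XX$ are joined by a
  path in $\XX$ whose diameter is at most a constant times their distance.
  So $\XX$ is path-connected, and the path components of its open subsets
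  are open. That is, $\XX$ is locally path-connected.

  Now let $E$ be finite. We may assume that $E\subset\XX$. Fix $F\in\Cob$.
  Let $\alpha,\beta$ be adjacent curves, and let $J\subset\Cob$ be the
  image of a path through $F$, $T_\alpha F$ and $T_\beta F$.

  We claim that $T_\alpha^mT_\beta^nJ$ meets $E$ for only finitely many
  $(m,n)\in\ZZ^2$. Suppose that $G\in E$ and
  $G'=T_\alpha^{-m}T_\beta^{-n}G\in J$. Fix a curve $\gamma$ which crosses
  $\alpha$ and is disjoint from $\beta$. By~\eqref{eq:twist},
  \[ \frac{i(G',\gamma)}{i(G',\alpha)}
     =\frac{i(T_\alpha^{-m}G,\gamma)}{i(G,\alpha)}
     \geq|m|\,i(\alpha,\gamma)-\frac{i(G,\gamma)}{i(G,\alpha)}. \]
  The left-hand side is bounded, because $J$ is a compact set of filling
  foliations. This bounds $|m|$, and by symmetry $|n|$ is bounded too.

  Hence, if $m$ and $n$ are both large, the set
  \[ \bigcup_{j=0}^{n}T_\alpha^mT_\beta^jJ\ \cup\
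     \bigcup_{j=0}^{m}T_\alpha^jT_\beta^nJ\ \subset\ \Cob \]
  misses $E$. It is path-connected and contains $T_\alpha^mF$ and
  $T_\beta^nF$. So a single path component of $\XX\setminus E$ contains
  $T_\alpha^mF$ and $T_\beta^nF$ for all large $m$ and $n$. Since $\CG$ is
  connected, this component $P$ is the same for all pairs of adjacent
  curves.

  By~\eqref{eq:twist}, $T_\alpha^mF\to\alpha$ in $\PMF$. The closure of $P$
  therefore contains every curve, and so $P$ is dense in $\PMF$. As the
  path components of $\XX\setminus E$ are open in $\XX$, each of them meets
  $P$. Thus $\XX\setminus E=P$.
\end{proof}

\begin{thebibliography}{MM00}

\bibitem[BM]{BM} M.~Bestvina and G.~Mess, \emph{The boundary of negatively
curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[CH19]{CH} J.~Chaika and S.~Hensel, \emph{Path-connectivity of the
set of uniquely ergodic and cobounded foliations}, arXiv:1909.03668.

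\bibitem[CH24]{CH2} J.~Chaika and S.~Hensel, \emph{Path-connectivity of
thick laminations, and Markov processes with thick limit sets},
arXiv:2410.22518.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[Gab]{Gabai} D.~Gabai, \emph{Almost filling laminations and the
connectivity of ending lamination space}, Geom. Topol. \textbf{13} (2009),
1017--1041.

\bibitem[GM]{GM} F.~Gardiner and H.~Masur, \emph{Extremal length geometry of
Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991),
209--237.

\bibitem[Ha05]{Ham-ext} U.~Hamenst\"adt, \emph{Word hyperbolic extensions of
surface groups}, arXiv:math/0505244.

\bibitem[Ha06]{Ham-bdry} U.~Hamenst\"adt, \emph{Train tracks and the Gromov
boundary of the complex of curves}, in: Spaces of Kleinian groups, London
Math. Soc. Lecture Note Ser. 329, Cambridge University Press, 2006, 187--207.

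\bibitem[HW]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory},
Princeton University Press, 1941.

\bibitem[KL]{KL} A.~Kent and C.~Leininger, \emph{Shadows of mapping class
groups: capturing convex cocompactness}, Geom. Funct. Anal. \textbf{18}
(2008), 1270--1325.

\bibitem[Kla]{Kla} E.~Klarreich, \emph{The boundary at infinity of the curve
complex and the relative Teichm\"uller space}, Groups Geom. Dyn. \textbf{16}
(2022), 705--723.

\bibitem[LS]{LS} C.~Leininger and S.~Schleimer, \emph{Connectivity of the
space of ending laminations}, Duke Math. J. \textbf{150} (2009), 533--575.

\bibitem[LM]{LM} E.~Lindenstrauss and M.~Mirzakhani, \emph{Ergodic theory of
the space of measured laminations}, Int. Math. Res. Not. (2008), no.~4.

\bibitem[Mas]{Masur} H.~Masur, \emph{Hausdorff dimension of the set of
nonergodic foliations of a quadratic differential}, Duke Math. J.
\textbf{66} (1992), 387--442.

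\bibitem[MM99]{MM1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of
curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM00]{MM2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of
curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000),
902--974.

\bibitem[MV]{MV} J.~Meier and L.~VanWyk, \emph{The Bieri--Neumann--Strebel
invariants for graph groups}, Proc. London Math. Soc. (3) \textbf{71}
(1995), 263--280.

\bibitem[Mos]{Mosher} L.~Mosher, \emph{Stable Teichm\"uller quasigeodesics
and ending laminations}, Geom. Topol. \textbf{7} (2003), 33--90.

\bibitem[PH]{PH} R.~Penner and J.~Harer, \emph{Combinatorics of train
tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem[V\"ai]{Vai} J.~V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo.
Math. \textbf{23} (2005), 187--231.

\bibitem[Wri]{Wright} A.~Wright, \emph{Spheres in the curve graph and linear
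connectivity of the Gromov boundary}, arXiv:2304.03004.

\end{thebibliography}
\end{document}
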